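# Eminent pre-Nichols algebras of connected diagonal type

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $V$ be a braided vector space of diagonal type with connected diagram, whose Nichols algebra has finite Gelfand–Kirillov dimension. We prove that $V$ has an eminent pre-Nichols algebra if and only if it is not of Cartan type $A_2$ or $A_3$ at $q=-1$. We give a single formula for the Hilbert series of the eminent algebra. This settles the open cases $A_\theta$ and $D_\theta$ at $q=-1$, and corrects the published answer for types $\mathfrak g(2,3)$ and $\mathfrak g(3,3)$.

## 1. Introduction

The field $\Bbbk$ is algebraically closed of characteristic zero, $\mathbb N=\{0,1,\dots\}$, and $\zeta$ is a primitive cube root of unity. Let $V$ have basis $x_1,\dots,x_\theta$ and braiding matrix $(q_{ij})$, and put $\tilde q_{ij}=q_{ij}q_{ji}$. We assume throughout that $\theta\ge2$, that the Dynkin diagram is connected, and that $\operatorname{GKdim}\mathcal B(V)<\infty$. A chain diagram is written $\langle q_{11},\tilde q_{12},q_{22},\dots\rangle$.

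A *pre-Nichols algebra* of $V$ is an $\mathbb N$-graded braided Hopf quotient of $T(V)$ whose degree one part is $V$. It is *eminent* if it has finite GK-dimension and every pre-Nichols algebra of finite GK-dimension is a quotient of it.

### Previous results

Andruskiewitsch and Sanmarco [ASa] introduced eminent algebras and treated most braidings of Cartan type. Angiono, Campagnolo and Sanmarco treated super and standard type [ACS1], and then (super)modular and unidentified type [ACS2]. Campagnolo [C] treated infinite-dimensional $\mathcal B(V)$. The conjecture on root systems assumed in the earlier of these papers was proved by Angiono and García Iglesias [AG].

For $\dim\mathcal B(V)<\infty$, the combined statement is [AC, Theorems 2.4 and 2.5]. It says that Angiono's distinguished pre-Nichols algebra [An2] is eminent, with two groups of exceptions.

- For $A_2$ at $\zeta$, two diagrams of super type $A$ and two diagrams of type $\mathfrak g(2,3)$, larger algebras are given.
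- For Cartan types $A_\theta$ and $D_\theta$ at $q=-1$, even the existence of an eminent algebra is unknown. It is still listed as open in [AHV, §5.2].

Angiono and Campagnolo also ask whether a pre-Nichols algebra of finite GK-dimension can fail to be a central extension of the Nichols algebra [AC, Question 1.2].

### New results

Let $\Lambda=\mathbb Z^\theta$, with basis $E=(\alpha_i)$ and bicharacter $\chi(\alpha_i,\alpha_j)=q_{ij}$. The *label* of $\gamma\in\Lambda$ is $\chi(\gamma,\gamma)$. Consider the subgroup
$$\Lambda_0=\{\gamma:\ \chi(\gamma,\gamma)=1,\ \ \chi(\gamma,\lambda)\chi(\lambda,\gamma)=1\text{ for all }\lambda\in\Lambda\}.$$
It contains no $\alpha_i$, because the diagram is connected.

A *base* is a basis of $\Lambda$ obtained from $E$ by reflections of the Weyl groupoid, and a *root* is a member of a base. Two distinct members of a base are *twins* if their difference lies in $\Lambda_0$. In the diagram of that base this means
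$$q_{ii}=q_{jj},\qquad \tilde q_{ij}=q_{ii}^2,\qquad \tilde q_{ik}=\tilde q_{jk}\quad(k\ne i,j).$$
The difference of two twins in any base is a *twin root*. Write $N_\beta$ for the order of $\chi(\beta,\beta)$, and put
$$\Xi=\{N_\beta\beta:\ \beta\text{ a root},\ N_\beta<\infty,\ N_\beta\beta\in\Lambda_0\}\cup\{\text{twin roots}\},\qquad \Xi_+=\Xi\cap\mathbb NE .$$
Call $V$ *exceptional* if it is of Cartan type $A_2$ or $A_3$ at $q=-1$. "Central" always refers to the braided commutator, and $H_U$ denotes the Hilbert series of $U$.

**Theorem A.**

1. If $V$ is exceptional, it has no eminent pre-Nichols algebra. Moreover, it has a pre-Nichols algebra of finite GK-dimension that is not a central extension of $\mathcal B(V)$.
2. Otherwise $V$ has an eminent pre-Nichols algebra $\widehat{\mathcal B}$, which is $\Lambda$-graded. The coinvariants of $\widehat{\mathcal B}\to\mathcal B(V)$ form a central Hopf subalgebra. This subalgebra is a skew polynomial ring with exactly one generator in each degree $\xi\in\Xi_+$. Hence
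$$H_{\widehat{\mathcal B}}=H_{\mathcal B(V)}\prod_{\xi\in\Xi_+}\frac1{1-t^\xi},\qquad \operatorname{GKdim}\widehat{\mathcal B}=\operatorname{GKdim}\mathcal B(V)+|\Xi_+|.$$

If $\dim\mathcal B(V)<\infty$ and $\Xi_+$ contains no twin root, this is the Hilbert series of the distinguished pre-Nichols algebra. The next theorem lists all twin roots.

**Theorem B.** Twin roots exist exactly when the diagram is Weyl equivalent to one in the following table.

| | Diagram | Pairs $\pm\gamma$ of twin roots |
|---|---|---|
| (1) | Cartan $A_2$ at $\zeta$ | $3$ |
| (2) | Cartan $D_\theta$ at $-1$, $\theta\ge3$, with $D_3=A_3$ | $\theta$ if $\theta\neq4$; $12$ if $\theta=4$ |
| (3) | $\langle-1,r,r^{-1},r,-1\rangle$, $r\ne\pm1$ (super type $A$) | $1$ |
| (4) | $\langle-1,\zeta,-1,\zeta,-1\rangle$ (type $\mathfrak g(2,3)$) | $3$ |
| (5) | star with centre $\zeta^{-1}$, leaves $-1,-1,\zeta^{-1}$, all edges $\zeta$ (type $\mathfrak g(3,3)$) | $1$ |

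The number of twin roots in $\Xi_+$ is the last entry minus the number of pairs of twins in the diagram of $V$.

**Corollary.** At $q=-1$, the eminent pre-Nichols algebra has GK-dimension

- $\theta(\theta+1)/2$ in type $A_\theta$, $\theta\ge4$;
- $21$ in type $D_4$;
- $\theta^2-1$ in type $D_\theta$, $\theta\ge5$.

Class (3) gives the two exceptions in the main theorem of [ACS1]. In classes (4) and (5) our answer differs from [ACS2]; Section 9 lists the differences and checks two of them independently. We do not classify all pre-Nichols algebras of the two exceptional types.

Our proof uses no presentation of $\mathcal B(V)$. Instead it reflects pre-Nichols algebras, an idea used by Heckenberger and Schneider in the finite-dimensional case [HS2]. The answer in type $D$ was suggested by the inclusions $D_\theta\subset C_\theta$ and $D_4\subset F_4$ in Lentner's work on small roots of unity [L].

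## 2. Conventions and quoted results

"Graded" means $\Lambda$-graded, and graded spaces are braided by $\chi$. We write $[a,b]=ab-\chi(\deg a,\deg b)ba$. Replacing $\chi$ by another bicharacter with the same diagram is a cocycle twist. It preserves Hilbert series and the vanishing of iterated braided commutators.

Put $N_i=\operatorname{ord}q_{ii}$ and
$$m_{ij}=\min\{m\geq0:(m+1)_{q_{ii}}(1-q_{ii}^m\tilde q_{ij})=0\}.$$
The reflected base $r_iE$ consists of $-\alpha_i$ and the vectors $\alpha_j+m_{ij}\alpha_i$. This reflection preserves $q_{ii}$ and the $m_{ij}$. It changes the label of $j$ to $q_{jj}\tilde q_{ij}^{\,m}q_{ii}^{m^2}$, where $m=m_{ij}$. We often use two special cases.

- If $\tilde q_{ij}=q_{ii}^{-m_{ij}}$ for all $j$, the diagram is unchanged.
- If $q_{ii}=-1$, each neighbour $j$ gets the label $-q_{jj}\tilde q_{ij}$, and the edges at $i$ are inverted. For two neighbours $j,k$, the scalar $\tilde q_{jk}$ is multiplied by $\tilde q_{ij}\tilde q_{ik}$.

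Each base $F$ defines a braided vector space $V_F$. Call a diagram *finite* if its root system is finite. In that case every root lies in $\pm\mathbb NF$, a base is determined up to order by its positive roots, and $-E$ is a base up to order.

Finite diagrams are closed under reflections and full subdiagrams. They have the following properties ([H1, H2]; see also [ACS2, §2]).

- **(D1)** A vertex labelled $1$ is isolated.
- **(D2)** A diagram of Cartan type has Cartan matrix of finite type.
- **(D3)** There is no $4$-cycle, with or without chords.
- **(D4)** Every triangle has a vertex $i$ labelled $-1$. If it has only one, then $q_{jj}\tilde q_{ij}=1$ for its other two vertices $j$.
- **(D5)** The roots in a subspace spanned by roots form a finite root system. Its simple roots are the indecomposable positive roots in that subspace.

We also use four results on Hopf algebras.

**(F1)** ([AG]; [ACS1, Lemma 2.7].) In a connected graded braided Hopf algebra of finite GK-dimension, any finite linearly independent set of homogeneous primitive elements has a finite diagram.

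**(F2)** ([ACS1, Lemmas 3.3, 3.5, 3.6, 3.9].) Suppose $\tilde q_{ij}=q_{ii}^{-m_{ij}}$. Then $S_{ij}=(\operatorname{ad}x_i)^{m_{ij}+1}x_j$ is primitive in $T(V)$. If it is nonzero in a pre-Nichols algebra of finite GK-dimension, then $(q_{ii},\tilde q_{ij},q_{jj})$ is one of
$$\text{(I) }(-1,1,-1),\qquad\text{(II) }(\zeta,\zeta^{-1},\zeta),\qquad\text{(III) }(-1,-1,-1).$$
These lemmas use only (F1) and the classification in rank at most three.

**(F3)** ([A+, Proposition 3.6].) A connected braided Hopf algebra $B$ is free over each Hopf subalgebra $A$, and $H_B=H_AH_{B/BA^+}$ in the graded case. For a graded Hopf quotient $C$, both the left and the right coinvariants have Hilbert series $H_B/H_C$.

**(F4)** ([HS1].) Let $A=\mathcal B(\Bbbk x_i)$, and let $A'$ be the Nichols algebra of a vector of degree $-\alpha_i$. Consider graded Yetter–Drinfeld modules on which the generator acts locally nilpotently. There is a braided monoidal isomorphism $\Omega$ from such modules over $A$ to such modules over $A'$, and it preserves the underlying graded spaces. Moreover
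$$\mathcal B(V_E)=K_0\#A,\qquad K_0=\mathcal B\Big(\bigoplus_{j\ne i}M_j\Big),\qquad \Omega(K_0)\#A'=\mathcal B(V_{r_iE}).$$
Here $M_j$ is simple, with basis $(\operatorname{ad}x_i)^nx_j$ for $0\le n\le m_{ij}$.

## 3. Twins

**Lemma 1.** Let $i,j$ be twins in a connected finite diagram.

(a) Their label is $-1$ or has order $3$, and $m_{ij}=N_i-2$. Three mutual twins have label $-1$.

(b) At most one other vertex is adjacent to them.

(c) There are no four mutual twins.

(d) Suppose they are labelled $-1$ and are joined to $l$ by edges $-1$. Then $q_{ll}=-1$, and $l$ has at most one further neighbour $k$. If $k$ exists, then $q_{kk}=\tilde q_{kl}=-1$.

*Proof.* (a) By (D1), $q_{ii}\neq1$. Since $\tilde q_{ij}=q_{ii}^2$ and $m_{ij}<\infty$, the order $N_i$ is finite. The subdiagram on $i,j$ is of Cartan type with $m_{ij}=m_{ji}=N_i-2$, so $N_i\le3$ by (D2). Three twins labelled $\zeta$ would contradict (D4).

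(b) This follows from (D3).

(c) Consider more generally $n$ mutual twins labelled $-1$, with neighbour $l$. Reflect alternately at all the twins and at $l$, for as long as the twins keep the label $-1$. They remain twins throughout.

Let $\lambda_0=-\alpha_l$. Let $\lambda_\nu$ be the root at $l$ just before the $\nu$-th reflection at $l$, and let $m_\nu\ge1$ be the value of $m_{li}$ at that moment. Let $\sigma_\nu$ be the sum of the twins just after that reflection, and $\sigma_0$ their initial sum. Then $\sigma_\nu=nm_\nu\lambda_\nu-\sigma_{\nu-1}$ and $\lambda_{\nu+1}=\sigma_\nu-\lambda_\nu$. Therefore
$$\lambda_{\nu+1}+\lambda_{\nu-1}=(nm_\nu-2)\lambda_\nu.\tag{1}$$
Suppose the process never stops and $nm_\nu\ge4$ for all $\nu$. Then the coefficient of $\lambda_1$ in $\lambda_\nu\in\mathbb Z\lambda_0\oplus\mathbb Z\lambda_1$ strictly increases, so there are infinitely many roots. For $n=4$ this happens, by (a).

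(d) A vertex incident to an edge $-1$ has a label of finite order. If $q_{ll}$ had odd order, reflecting at $l$ would give twins labelled $-q_{ll}$, contrary to (a). So its order is even and the subdiagram on $i,l,j$ is of Cartan type. Now (D2) gives $q_{ll}=-1$.

Let $k$ be a further neighbour of $l$. Reflecting at $l$ changes $\tilde q_{ik}$ to $-\tilde q_{kl}$, so $\tilde q_{kl}=-1$ by (b). If $q_{kk}$ had odd order, reflecting at $k$ would change $q_{ll}$ to $-q_{kk}\ne-1$, contrary to the previous paragraph. So $q_{kk}$ has even order.

Two further neighbours $k,k'$ of $l$ cannot be adjacent. Otherwise, reflect at $l$: the twins and the edge $kk'$ keep their labels. If neither $k$ nor $k'$ is labelled $-1$, then (D4) applied to $l,k,k'$ gives $q_{kk}=-1$, a contradiction. So we may assume $q_{kk}=-1$. Reflecting at $k$ changes $\tilde q_{lk'}$ to $-\tilde q_{kk'}$, which must be $\pm1$. Thus $\tilde q_{kk'}=-1$, and $l,k,k'$ is a triangle of Cartan type, contrary to (D2).

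Hence $l$ and its neighbours form a star of Cartan type. By (D2) this star is $A_3$ or $D_4$. ∎

**Lemma 2.** If a twin root $\gamma$ has both a positive and a negative coordinate in a base $F$, then it is the difference of two members of $F$.

*Proof.* Take a base containing twins with difference $\gamma$. Let $\tau\in GL(\Lambda)$ swap these twins and fix the other members. Then $(\tau-1)\Lambda=\mathbb Z\gamma\subset\Lambda_0$. So $\tau$ preserves all diagrams, and it permutes the bases, viewed as sets.

By hypothesis there is a real linear functional $h$ that is positive on $F$ and vanishes on $\gamma$. Since $h\tau=h$, it is also positive on $\tau F$. Thus $F$ and $\tau F$ have the same positive roots, and $\tau F=F$. As $(\tau-1)\Lambda=\mathbb Z\gamma$, the map $\tau$ acts on $F$ by transposing two members with difference $\gamma$. ∎

## 4. Elementary elements are central

The *elementary elements at $i$* are $x_i^{N_i}$, if $N_i<\infty$, and the elements $S_{ij}$ with $\tilde q_{ij}=q_{ii}^{-m_{ij}}$. They are primitive. Recall that $(\operatorname{ad}x_i)^{N_i}=\operatorname{ad}(x_i^{N_i})$. So if all of them vanish, then $(\operatorname{ad}x_i)^{m_{ij}+1}x_j=0$ for every $j\ne i$.

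**Proposition 3.** Let $V$ be non-exceptional and let $B$ be a graded pre-Nichols algebra of finite GK-dimension. Every nonzero elementary element of $B$ has degree in $\Lambda_0$ and is central.

*Proof.* We use two consequences of (F1).

- A nonzero homogeneous primitive element with label $1$ has degree in $\Lambda_0$, by (D1). This applies to $x_i^{N_i}$, and to $S_{ij}$ in cases (I) and (II).
- Let $z$ be primitive with degree in $\Lambda_0$, and suppose $[x_k,z]\ne0$. Then $[x_k,z]$ is primitive. Hence the diagram $\mathcal D^k$ obtained by adding a twin $k'$ of $k$ is finite.

**Step 1: case (III) does not occur.** Suppose $u=S_{ij}=[x_i^2,x_j]\ne0$. Then $x_i^2\ne0$, so $2\alpha_i\in\Lambda_0$ and $\mathcal D^j$ is finite.

Apply Lemma 1(b) and (d) to $\mathcal D^j$. The only neighbour of $j$ is $i$. Since $V$ is not $A_2$ at $-1$, the vertex $i$ has exactly one other neighbour $k$ in the diagram of $V$, and $q_{kk}=\tilde q_{ik}=-1$. Since $V$ is not $A_3$ at $-1$, the vertex $k$ has a neighbour $l\ne i$.

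It follows that $\alpha_j+\alpha_k\notin\Lambda_0$, so $S_{jk}=0$. Also $S_{ik}=0$, because $\mathcal D^k$ contains a $4$-cycle.

Write $a=x_j$, $b=x_i$, $c=x_k$. After a twist we may assume
$$q_{ji}=q_{ik}=q_{jk}=q_{kj}=1,\qquad q_{ij}=q_{ki}=-1.$$
Then $ac=ca$, $b^2c=cb^2$ and $u=b^2a-ab^2$. Put
$$e=ab-ba,\qquad f=bc-cb,\qquad g=af-fa,\qquad v=gb-bg.$$
With $\bar\Delta y=\Delta y-y\otimes1-1\otimes y$, we compute successively
$$\bar\Delta f=2b\otimes c,\qquad \bar\Delta g=2e\otimes c+2a\otimes f,$$
$$\bar\Delta v=-2(eb+be)\otimes c-2e\otimes f+2e\otimes f+2a\otimes(fb+bf)=2u\otimes c.\tag{2}$$

Let $C$ be the graded dual of $\operatorname{gr}B$, where $\operatorname{gr}$ refers to the coradical filtration. Its homogeneous components have the same dimensions as those of $B$, so $\operatorname{GKdim}C<\infty$.

Extend $u,c,x_l$ to a homogeneous basis of the primitive elements of $B$. The dual vectors $u^*,c^*,x_l^*$ are primitive in $C$ and have the same diagram as $u,c,x_l$. By (2), exactly one of $u^*c^*$ and $c^*u^*$ is nonzero on the class of $v$. Hence $[u^*,c^*]\ne0$.

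The vertices $u^*$ and $c^*$ are labelled $-1$ and are not adjacent. So $[u^*,c^*]$ is primitive with label $1$. It is joined to $x_l^*$ by the edge $\tilde q_{kl}\ne1$. This contradicts (F1) and (D1).

**Step 2: a nonzero $S_{ij}$ of type (I) or (II) is central.** Suppose $[x_k,S_{ij}]\ne0$, so that $\mathcal D^k$ is finite. Since $\alpha_j+(m_{ij}+1)\alpha_i\in\Lambda_0$, reflecting at $i$ makes $i$ and $j$ twins.

First let $k\notin\{i,j\}$. If $k$ were adjacent to $i$ or $j$, the reflected diagram would contain the $4$-cycle $i,k,j,k'$. So $k$ is adjacent to neither, and therefore $S_{ki}\ne0$ or $S_{kj}\ne0$. By (F2), all three vertices are labelled $-1$. Case (I) is symmetric in $i,j$, so we may assume $S_{ki}\neq0$. Then $\alpha_k+\alpha_i\in\Lambda_0$. Reflecting $\mathcal D^k$ at $i$ gives four mutual twins $i,j,k,k'$, contrary to Lemma 1(c).

Now let $k\in\{i,j\}$. In case (II), the triangle $i,j,k'$ contradicts (D4). In case (I) we may assume $k=i$, so that $[x_i^2,x_j]\ne0$. Then $2\alpha_i\in\Lambda_0$. Hence $i,i',j$ are mutual twins, joined to their neighbour by edges $-1$. By Lemma 1(b) and (d), $V$ is $A_3$ at $-1$, which is excluded.

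**Step 3: a nonzero $x_i^{N_i}$ is central.** Since $N_i\alpha_i\in\Lambda_0$, every $\tilde q_{ij}$ is a power of $q_{ii}$. So
$$[x_i^{N_i},x_j]=(\operatorname{ad}x_i)^{N_i-m_{ij}-1}S_{ij}.$$
If $S_{ij}\ne0$, we are in case (I) or (II). There the exponent is $1$, and the expression vanishes by Step 2. ∎

## 5. Reflections and basic extensions

For a pre-Nichols algebra $B$ with projection $\pi:B\to\mathcal B(V)$, put
$$Z(B)=\{b:(\mathrm{id}\otimes\pi)\Delta b=b\otimes1\}.$$
This is a left coideal subalgebra. It is stable under every $\operatorname{ad}x_k$ and contains all primitive elements of degree at least $2$.

For graded $B$, let $d_B=H_{Z(B)}=H_B/H_{\mathcal B(V)}$. By (F3), $d_B\ge d_{B'}$ coefficientwise whenever $B'$ is a graded pre-Nichols quotient of $B$.

**Lemma 4.** Let $B$ be a graded pre-Nichols algebra of $V_E$ whose elementary elements at $i$ vanish. There is a graded pre-Nichols algebra $R_iB$ of $V_{r_iE}$ whose elementary elements at $i$ vanish, with $d_{R_iB}=d_B$. It has finite GK-dimension if $B$ does.

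*Proof.* The projection onto $A=\mathcal B(\Bbbk x_i)$ gives $B=K\#A$. The algebra $K$ is generated by the modules $(\operatorname{ad}A)x_j$, $j\ne i$. By hypothesis these are the simple modules $M_j$ of (F4). Put $R_iB=\Omega(K)\#A'$.

Since $\Omega$ is monoidal, $\Omega(K)$ is generated by the simple modules $\Omega(M_j)$. The vector of degree $\alpha_j+m_{ij}\alpha_i$ in $\Omega(M_j)$ has trivial $A'$-coaction, for degree reasons. The $A'$-module it generates is therefore a Yetter–Drinfeld submodule, and so equals $\Omega(M_j)$.

Thus $R_iB$ is generated by one element in each degree belonging to $r_iE$. These elements are primitive for degree reasons, so $R_iB$ is a pre-Nichols algebra. Its elementary elements at $i$ vanish, because $A'$ is a Nichols algebra and $\dim\Omega(M_j)=m_{ij}+1$.

By (F4), $d_{R_iB}=H_K/H_{K_0}=d_B$. Finally, the finitely many degrees occurring in the $M_j$ have positive height for both bases. The two heights on $K$ are therefore comparable, and polynomial growth is preserved. ∎

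**Lemma 5.** If an elementary element has degree $\gamma\in\Lambda_0$, it is nonzero in some graded pre-Nichols algebra $B$ with $d_B=(1-t^\gamma)^{-1}$.

*Proof.* **The element $x_i^{N_i}$.** Here all $S_{ij}$, $j\neq i$, are elementary. In the Hopf algebra $T(V)/(S_{ij}:j\ne i)$, the space $M=\bigoplus_{j\neq i}(\operatorname{ad}\Bbbk[x_i])x_j$ is a Yetter–Drinfeld module over $\Bbbk[x_i]$. The projection to $\mathcal B(V)$ maps $M$ bijectively onto $\bigoplus M_j$ and respects the braidings. Hence $\mathcal B(M)\cong K_0$, and $B=\mathcal B(M)\#\Bbbk[x_i]$ has the required properties.

**The element $S_{ij}$.** Write $r_iE=(\alpha'_k)$, and let $y_k$ be the generators of $\mathcal B'=\mathcal B(V_{r_iE})$. We have $\gamma=\alpha'_j-\alpha'_i$, so $m_{ij}=N_i-2$ by Lemma 1(a). Since $\gamma\in\Lambda_0$ belongs to a basis of $\Lambda$, we may twist so that $\chi(\gamma,\cdot)=\chi(\cdot,\gamma)=1$.

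The maps $y_j\mapsto y_j+sy_i$, for $s\in\Bbbk$, fixing the other $y_k$, now preserve the braiding. They define an action of the additive group on $\mathcal B'$ by Hopf automorphisms. Let $G=\mathcal B'\#\Bbbk[z]$ be the corresponding smash coproduct, with $\deg z=\gamma$. In $G$ the element $z$ is central and primitive, the $y_k$ with $k\neq j$ are primitive, and
$$\Delta y_j=y_j\otimes1+1\otimes y_j+z\otimes y_i.$$

Project $G$ onto $A'=\Bbbk\langle y_i\rangle$ and write $G=K\#A'$. The element $w=y_j-zy_i$ satisfies
$$\Delta w=w\otimes1+1\otimes w-y_i\otimes z,$$
so it lies in $K$. Also $(\operatorname{ad}y_i)^{m_{ij}+1}w=0$, because $(\operatorname{ad}y_i)^{m_{ij}+1}y_j=0$ and $y_i^{m_{ij}+2}=0$.

Consequently $P=\Bbbk z+(\operatorname{ad}A')w$ is a Yetter–Drinfeld module of dimension $m_{ij}+2$. The quotient $P/\Bbbk z$ is simple. The formula for $\Delta w$ shows that $\Bbbk z$ has no complement in $P$. The algebra $K$ is generated by $P$ and the simple modules $(\operatorname{ad}A')y_k$, $k\ne i,j$.

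Apply (F4) in the direction from $A'$ to $A$, and put $B=\Omega(K)\#A$. The vector $x_j\in\Omega(P)$ of degree $\alpha_j$ has trivial coaction. It generates a Yetter–Drinfeld submodule that maps onto $\Omega(P/\Bbbk z)$. Since the extension does not split, this submodule is all of $\Omega(P)$.

As in Lemma 4, $B$ is therefore a pre-Nichols algebra of $V_E$, and $S_{ij}$ is a nonzero multiple of $z$. Finally $H_K=H_{K_0}/(1-t^\gamma)$, which gives the value of $d_B$. ∎

## 6. Proof of Theorem A(2)

Let $V$ be non-exceptional. Then every $V_F$ is non-exceptional, since reflections fix diagrams of Cartan type.

The defining ideal of any pre-Nichols algebra is compatible with the braiding. It is therefore stable under the automorphisms $x_j\mapsto q_{ij}x_j$ and $x_j\mapsto q_{ji}x_j$. So it is graded by $\Lambda$ modulo the two-sided radical of $\chi$, and in particular by $\Lambda/\Lambda_0$. Call $B$ *transparent* if $Z(B)$ is concentrated in the class $0\in\Lambda/\Lambda_0$.

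### Step 1: a graded $B$ has finite GK-dimension if and only if it is transparent

Under either hypothesis, each nonzero elementary element $z$ has degree $\gamma\in\Lambda_0$ and is central. For finite GK-dimension this is Proposition 3. For transparent $B$ it holds because $z$ and all $[x_k,z]$ lie in $Z(B)$.

Such a $z$ generates a polynomial Hopf subalgebra, so (F3) gives
$$d_B=\frac{d_{B/Bz}}{1-t^\gamma}.\tag{3}$$
Each of the two hypotheses passes to $B/Bz$ and is preserved by Lemma 4.

Choose a sequence of reflections from $E$ to $-E$. At each reflection $r_i$, first factor out the nonzero elementary elements at $i$, one at a time, and then apply Lemma 4. The series $d$ never increases. The final series is thus supported in $\mathbb NE\cap(-\mathbb NE)$, so it equals $1$.

Hence $d_B$ is a finite product of factors $(1-t^\gamma)^{-1}$ with $\gamma\in\Lambda_0\cap\mathbb NE$. This implies both hypotheses.

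### Step 2: every $B$ of finite GK-dimension is transparent

Write $B=T(V)/I$ and order $\Lambda$ lexicographically. Let $\operatorname{in}I$ be spanned by the leading $\Lambda$-components of the elements of $I$. It is an ideal. It is also a coideal, because
$$\operatorname{in}\big(I\otimes T(V)+T(V)\otimes I\big)=\operatorname{in}I\otimes T(V)+T(V)\otimes\operatorname{in}I.$$
Indeed, one inclusion is clear, and the dimensions agree in each bidegree.

So $B^0=T(V)/\operatorname{in}I$ is a graded pre-Nichols algebra with the same $\mathbb N\times\Lambda/\Lambda_0$-graded Hilbert series as $B$. It is transparent by Step 1. By (F3), $Z(B)$ and $Z(B^0)$ have the same Hilbert series for this grading. Thus $B$ is transparent.

### Step 3: existence of $\widehat{\mathcal B}$

View the graded dual $L=B^*$ as a Hopf subalgebra of $T(V)^*$, with product $(fg)(b)=(f\otimes g)\Delta b$. Since $\mathcal B(V)^*$ is generated by $V^*$, we have $Z(B)^\perp=LV^*$. So $B$ is transparent exactly when $LV^*$ contains all components of $L$ of nonzero class in $\Lambda/\Lambda_0$.

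In that case $V^*L\subset LV^*$. Indeed, if $a\in L$ has nonzero class, then already $a\in LV^*$. If $a$ has class zero, then $x_k^*a$ has nonzero class.

Let $\widehat L$ be the subalgebra generated by the duals of all pre-Nichols algebras of finite GK-dimension. It is a Hopf subalgebra. It is graded, because the generating family is stable under the torus that rescales the $x_i$. So $\widehat L$ is dual to a graded pre-Nichols algebra $\widehat{\mathcal B}$ that maps onto all those of finite GK-dimension.

By Step 2 and the preceding observation, $\widehat LV^*$ is a two-sided ideal of $\widehat L$, and the quotient is generated by elements of class zero. Thus $\widehat{\mathcal B}$ is transparent. By Step 1 it has finite GK-dimension, so it is eminent.

### Step 4: the Hilbert series

For each base $F$, let $\widehat{\mathcal B}_F$ be the eminent algebra of $V_F$. By Step 1,
$$d_{\widehat{\mathcal B}_F}=\prod_\gamma(1-t^\gamma)^{-\mu_F(\gamma)}$$
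for a unique finitely supported function $\mu_F$ on $\mathbb NF\setminus\{0\}$. Extend it by zero to $\Lambda$.

Let $X(F,i)$ be the set of those degrees of elementary elements at $i$ that lie in $\Lambda_0$. By Proposition 3 and Lemma 5, these are exactly the degrees of the elementary elements at $i$ that are nonzero in $\widehat{\mathcal B}_F$. Writing $F=(\alpha_k)$, they have the form $N_i\alpha_i$ or $\alpha_j+(N_i-1)\alpha_i$. In particular:

- they are pairwise incomparable in the order defined by $\mathbb NF$;
- they lie in $\mathbb NF$ but not in $\mathbb N(r_iF)$.

Let $Q_{F,i}$ be the quotient of $\widehat{\mathcal B}_F$ by the elementary elements at $i$. By incomparability, factoring out some of these elements kills none of the others. So (3) shows that $d_{Q_{F,i}}$ has exponents $\mu_F-\mathbf 1_{X(F,i)}$.

By Lemma 4 and eminence, $R_iQ_{F,i}$ is a quotient of $Q_{r_iF,i}$. Hence $d_{Q_{F,i}}\le d_{Q_{r_iF,i}}$, and equality holds by symmetry. This proves
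$$\mu_F-\mathbf 1_{X(F,i)}=\mu_{r_iF}-\mathbf 1_{X(r_iF,i)}.\tag{4}$$

Fix $0\neq\gamma\in\mathbb NE$ and follow a sequence of reflections from $E$ to $-E$. Let $F\to r_iF$ be the first step at which $\gamma$ leaves the positive cone. Applying (4) to the earlier steps and then to this one gives
$$\mu_E(\gamma)=\mu_F(\gamma)=\mathbf 1_{X(F,i)}(\gamma).$$
Clearly $X(F,i)\subset\Xi$. It remains to show that $\gamma\in\Xi$ implies $\gamma\in X(F,i)$.

If $\gamma=N_\beta\beta$, then $\beta=\alpha_i$, because $\alpha_i$ is the only root that is positive for $F$ and negative for $r_iF$.

If $\gamma$ is a twin root, it is an indivisible vector of $\Lambda$ lying in $\Lambda_0$, so it is not a multiple of $\alpha_i$. In $r_iF$ it therefore has a negative coordinate at $i$ and a positive coordinate elsewhere. Lemma 2 gives $\gamma=\alpha_j+(m_{ij}+1)\alpha_i$ for some $j$. Since $\gamma\in\Lambda_0$, the scalar $\tilde q_{ij}$ is a power of $q_{ii}^{-1}$, so $S_{ij}$ is elementary. Thus $\gamma\in X(F,i)$.

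Hence $\mu_E=\mathbf 1_{\Xi_+}$. This gives both formulas in Theorem A(2).

### Step 5: the structure of $Z=Z(\widehat{\mathcal B})$

The space $[x_k,Z]$ lies in $Z$ and has nonzero class, so it vanishes. Thus $Z$ is central.

For the same reason, the component of $(\pi\otimes\mathrm{id})\Delta(Z)$ in $V\otimes Z$ vanishes. Since $V^*$ generates $\mathcal B(V)^*$, the left $\mathcal B(V)$-coaction on $Z$ is trivial. So $Z$ lies in the left coinvariants, and it equals them by (F3). It is then both a left and a right coideal, hence a Hopf subalgebra.

The bicharacter $\chi$ is alternating on $\Lambda_0$. A twist therefore turns $Z$ into an ordinary commutative connected graded Hopf algebra. In characteristic zero such an algebra is a polynomial ring on homogeneous generators. Step 4 determines their degrees. ∎

## 7. Proof of Theorem A(1)

We use the usual specialization of integral forms. Take a braiding matrix whose entries are units of $R=\Bbbk[q^{\pm1}]$. Let $B_R$ be the $R$-subalgebra generated by the $x_i$ in the Nichols algebra over $\Bbbk(q)$. Its homogeneous components are finitely generated and torsion-free, hence free, and $\Delta B_R\subset B_R\otimes_RB_R$. So $B_R/(q-q_0)B_R$ is a pre-Nichols algebra of the specialized braiding. It has the Hilbert series of the generic Nichols algebra.

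Apply this with $q_0=-1$ to the finite diagrams
$$G_2:\ \langle q,q^{-3},q^3\rangle,\qquad G(3):\ \langle-1,q^{-1},q,q^{-3},q^3\rangle.$$
They specialize to $A_2$ and $A_3$ at $-1$. The off-diagonal entries can be chosen so as to give any prescribed matrix with these diagrams. The resulting pre-Nichols algebras have finite GK-dimension.

For $G_2$ there is no relation in degree $2\alpha_1+\alpha_2$, so $[x_1^2,x_2]\ne0$ after specialization. For $G(3)$ we get $[x_2^2,x_3]\ne0$ in the same way. Since each $x_i^2$ lies in $Z(B)$, these algebras are not central extensions of $\mathcal B(V)$. Reversing the diagrams gives algebras with $[x_2^2,x_1]\ne0$ in both types.

An eminent algebra would map onto all of these. Being unique, it would also be stable under the torus, hence graded.

- In type $A_2$, its primitive elements $x_1$, $x_2$, $[x_2^2,x_1]$, $[x_1^2,x_2]$ would form a $4$-cycle.
- In type $A_3$, its primitive elements $x_1$, $x_2$, $x_3$, $[x_2^2,x_1]$, $[x_2^2,x_3]$ would form a diagram of affine Cartan type $D_4^{(1)}$.

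Both contradict (F1). ∎

## 8. Proof of Theorem B and the Corollary

### The diagrams

Let $i,j$ be twins in a connected finite diagram. In rank two, Lemma 1(a) gives class (1). Assume the rank is at least three.

If the twins are labelled $\zeta$, then by (D4) their neighbour has label $-1$ and edges $\zeta^{-1}$. Reflecting there gives twins labelled $-1$. So assume that their label is $-1$. Let $l$ be their neighbour, and put $r=\tilde q_{il}$ and $p=q_{ll}$.

Run the process in the proof of Lemma 1(c), with $n=2$. By (D4), it can stop only at a step with $p=-1$. Together with recurrence (1), this shows that we reach $m_{li}=1$, that is, $p=r^{-1}$ or $p=-1$. If $p=-1$, reflecting at $l$ gives twins labelled $r$, so $r$ has order $2$ or $3$. This leaves three cases, treated below.

Let $\mathcal D^\flat$ be the diagram obtained by replacing $\alpha_i,\alpha_j$ with the single root $\alpha_{l'}=\alpha_i+\alpha_j+\alpha_l$. The vertex $l'$ has label $r^2p$, and $\tilde q_{ll'}=r^2p^2$. Its other edges are those of $l$.

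This diagram is finite. Indeed, suppose a positive root has coefficient $c$ at both $i$ and $j$. Reflecting at $i$ and $j$ shows that its coefficient at $l$ is at least $c$. So the vertices of $\mathcal D^\flat$ are the simple roots of the subsystem they span, and (D5) applies.

If the rank exceeds three, let $k$ be a further neighbour of $l$, and put $a=\tilde q_{kl}$ and $s=q_{kk}$.

**Case $r=p=-1$.** In rank three the diagram is $D_3$. Otherwise, by Lemma 1(d), $\mathcal D^\flat$ is again in this case, with twins $l,l'$. By induction the diagram is $D_\theta$. This is class (2).

**Case $r=\zeta$, $p=-1$.** Rank three gives class (4). Suppose $k$ exists. Reflecting at $l$ changes $\tilde q_{ik}$ and $\tilde q_{jk}$ to $\zeta a$, so $a=\zeta^{-1}$ by (D3). Now (D4), applied to the triangle $l,l',k$ of $\mathcal D^\flat$, forces $s=-1$.

Reflect at $k$. The subdiagram on $i,j,k,l$ then has three mutual twins, with $(r,p)=(\zeta,\zeta^{-1})$. In the process of Lemma 1(c), this pair alternates with $(\zeta^{-1},-\zeta^{-1})$. So $m_\nu$ alternates between $1$ and $2$, and the coefficients in recurrence (1) alternate between $1$ and $4$. After every second $\lambda_\nu$ is doubled, the sequence becomes a nonconstant arithmetic progression. This gives infinitely many roots, a contradiction.

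**Case $p=r^{-1}\ne-1$.** Rank three gives class (3). Suppose $k$ exists. Reflecting at $i$ and then at $l$ changes $\tilde q_{ik}$ and $\tilde q_{jk}$ to $a/r$ and $ar$. So $a=r^{\pm1}$ by (D3). Reflecting the original diagram at both twins inverts $r$ and $p$, so we may assume $a=r$.

After the reflections at $i$ and $l$, the vertices $j,l,k$ form a triangle with labels $r,-1,-sr$ and with $\tilde q_{kl}=r^{-1}$. By (D4), $s=r^{-1}$ or $s=-1$. If $s=-1$, reflecting the original diagram at $k$ leads to the previous case with a further neighbour, which is impossible. So $s=r^{-1}$.

Now $\mathcal D^\flat$ contains the chain $\langle r^{-1},r,r^{-1},r,r\rangle$ on $l,k,l'$. It is of Cartan type with $m_{l'k}=\operatorname{ord}r-1$. By (D2), $r=\zeta$. In rank four this is class (5).

Suppose there is a fifth vertex. It is not adjacent to $l$, by (D3) for $\mathcal D^\flat$. So some new vertex $h$ is adjacent to $k$. Reflecting at $i,l,k$ changes both $\tilde q_{hj}$ and $\tilde q_{hl}$ to $\tilde q_{hk}\zeta^{-1}$. So $\tilde q_{hk}=\zeta$ by (D3).

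By what was just proved about $s$, reflecting the original diagram at $h$ must preserve $s$. Thus $\zeta^mq_{hh}^{m^2}=1$, where $m=m_{hk}$. If $q_{hh}^{m+1}=1$, this gives $q_{hh}=\zeta^{-m}$, hence $m=2$ and $q_{hh}=\zeta$. So $\zeta=q_{hh}^{-m}$ in every case. Then $k,l,l',h$ form a star of Cartan type with a multiple edge in $\mathcal D^\flat$, contrary to (D2).

### Counting twin roots

In class (1), the twin roots form the Weyl orbit of $\pm(\alpha_1-\alpha_2)$, which consists of three pairs.

In class (2), use the usual coordinates, in which $\alpha_\theta-\alpha_{\theta-1}=2\varepsilon_\theta$. The twin roots are $\pm2\varepsilon_1,\dots,\pm2\varepsilon_\theta$, together with their images under triality when $\theta=4$.

For classes (3) and (4), the following table lists all diagrams, up to renumbering and $r\leftrightarrow r^{-1}$. Twin roots are given in coordinates, up to sign.

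| Diagram | Twin roots |
|---|---|
| $\langle-1,r,r^{-1},r,-1\rangle$ | $(1,0,-1)$ |
| $\langle-1,r,-1,r^{-1},-1\rangle$ | $(1,0,1)$ |
| $\langle r,r^{-1},-1,r,r^{-1}\rangle$ | $(1,2,1)$ |
| $\langle-1,\zeta,-1,\zeta,-1\rangle$ and $\langle-1,\zeta^2,-\zeta^2,\zeta^2,-1\rangle$ | $(1,0,-1),\ (2,3,1),\ (1,3,2)$ |
| triangle with labels $\zeta,-1,\zeta$ and edges $\zeta^2$ | $(1,0,-1),\ (2,0,1),\ (1,0,2)$ |
| $\langle-1,\zeta^2,\zeta,\zeta,-1\rangle$ | $(1,0,1),\ (1,3,1),\ (2,3,2)$ |

Class (5) has six diagrams. Two contain twins: the star of Theorem B and its reflection at both twins. In these the twin root has coordinates $(1,-1,0,0)$ at $(i,j,l,k)$. Reflecting the star successively at $i,l,k,j$ gives the other four, with coordinates
$$(1,1,0,0),\quad(1,1,2,0),\quad(1,1,2,3),\quad(1,2,2,3).$$

A reflection at $i$ changes only the coordinate $c_i$, replacing it with $\sum_{j\neq i}m_{ij}c_j-c_i$. The lists above are closed under this rule and contain every difference of twins, so they are complete. The last assertion of Theorem B follows from Lemma 2. ∎

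For the Corollary, note that at $q=-1$ in simply laced type we have $N_\beta=2$ and $2\beta\in\Lambda_0$ for every root $\beta$. So $|\Xi_+|$ equals $\theta(\theta+1)/2$ in type $A_\theta$ with $\theta\geq4$, equals $12+9$ in type $D_4$, and equals $\theta(\theta-1)+(\theta-1)$ in type $D_\theta$ with $\theta\ge5$. ∎

## 9. Corrections to earlier statements

Theorems A and B differ from [ACS2] and [AC, Theorems 2.4 and 2.5] as follows.

- All four diagrams of type $\mathfrak g(2,3)$ have positive twin roots, and so do four of the six diagrams of type $\mathfrak g(3,3)$. Only two of these eight diagrams are listed there as exceptions.
- For $\langle-1,\zeta^2,\zeta,\zeta,-1\rangle$ the eminent algebra has GK-dimension $7$, not $6$. The relation $[x_1,x_3]=0$ imposed there does not hold in it.

The specialization of Section 7 confirms both kinds of discrepancy independently of our main argument.

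First, take the generic $G(3)$ triangle with labels $-1,q,-1$ and edges $\tilde q_{12}=q^{-1}$, $\tilde q_{23}=q^{-2}$, $\tilde q_{13}=q^3$. At $q=\zeta$ it gives a pre-Nichols algebra of $\langle-1,\zeta^2,\zeta,\zeta,-1\rangle$ that has finite GK-dimension and satisfies $[x_1,x_3]\ne0$.

Second, one generic $F(4)$ diagram contains a triangle with edges $q,q^2,q^{-3}$. At $q=\zeta$ the last edge disappears and the diagram has type $\mathfrak g(3,3)$. The braided commutator of the two endpoints of that edge stays nonzero, although it vanishes in the distinguished pre-Nichols algebra.

Finally, let $I=\widehat{\mathcal B}Z^+$ be the kernel of $\widehat{\mathcal B}\to\mathcal B(V)$. Centrality and freeness give
$$I/(\widehat{\mathcal B}^+I+I\widehat{\mathcal B}^+)\cong Z^+/(Z^+)^2.$$
So every $\xi\in\Xi_+$ is the degree of a minimal relation of $\mathcal B(V)$. In type $D_\theta$ at $-1$ with $\theta\ge5$, the degree $2\varepsilon_1$ involves all $\theta$ generators and is not a multiple of a root. The list in [An1, Theorem 3.1] consists of powers of root vectors and relations in at most four generators, so it needs further relations in this case. This is why we have avoided presentations.
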